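\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}^{2}}
\newcommand{\CPb}{\overline{\mathbb{CP}^{2}}}
\newcommand{\Sph}{\mathbb{S}^{2}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Genus-$3$ fibrations on smaller exotic $4$-manifolds]
{Genus-$3$ Lefschetz Fibrations on Smaller Exotic $4$-Manifolds with $b_2^+=3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct genus-$3$ Lefschetz fibrations over $\Sph$ whose total spaces are
minimal symplectic $4$-manifolds homeomorphic but not diffeomorphic to
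$3\CP\#q\CPb$ for $q=8,\ldots,12$. Together with the examples of Altun\"oz, they
cover every $q$ from $8$ to $19$. For $q=8,9,10$ no smaller fiber genus is
possible. One of our building blocks is a genus-$3$ Lefschetz fibration over
$\Sph$ with only $11$ singular fibers.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

The theorems of Donaldson~\cite{Do} and Gompf~\cite{GS} identify closed symplectic
$4$-manifolds, up to blow-up, with total spaces of Lefschetz fibrations. A
Lefschetz fibration over $\Sph$ is in turn encoded by a factorization of the
identity into positive Dehn twists. Once the fiber genus is fixed, the length of
this word determines the Euler characteristic, so a small $4$-manifold requires a
short word. Donaldson's theorem controls neither the genus nor the number of
blow-ups. It is therefore a separate problem to decide which small minimal
symplectic $4$-manifolds themselves fiber with a given genus.

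We study this problem in the homeomorphism classes of $3\CP\#q\CPb$. A minimal
symplectic manifold in such a class has $c_1^2=19-q\geq0$ by~\cite{T2}, so
$q\leq19$. In genus $2$, Baykur and Korkmaz~\cite{BK} realized $q=12,\ldots,19$ by
minimal Lefschetz fibrations (see also~\cite{AM}), and they proved that $q\geq11$
is necessary. In genus $3$, Baykur, Hayano and Monden~\cite{BHM} realized
$q=16,\ldots,19$, and Altun\"oz~\cite{Al} realized $q=13,\ldots,19$. We know of no
earlier genus-$3$ example with $q\leq12$. Our main result is the following.

\begin{theorem}\label{main}
For each $q=8,\ldots,19$ there is a genus-$3$ Lefschetz fibration over $\Sph$
whose total space is a minimal symplectic $4$-manifold homeomorphic but not
diffeomorphic to $3\CP\#q\CPb$.
\end{theorem}

We prove the cases $q=8,\ldots,12$; the others are \cite[Theorem~1.1]{Al}. Minimal
symplectic manifolds in these homeomorphism classes are well known (see
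\cite{ABBKP} and its references), so the new feature is the fibration. For
$q=8,9,10$ the genus is optimal. Indeed, genus $2$ is excluded by
\cite[Theorem~2]{BK}, and a minimal manifold with $b_2^+=3$ which fibers with genus
at most $1$ has $c_1^2=0$. We do not determine the complete list of possible $q$:
the cases $q\leq7$ remain open.

The examples with $q=9,\ldots,12$ are twisted fiber sums, and all of them have the
following fibration as a summand.

\begin{theorem}\label{eleven}
There is a relatively minimal genus-$3$ Lefschetz fibration over $\Sph$ with
exactly $11$ singular fibers.
\end{theorem}

The smallest number that we know of in the literature is $12$. It is attained by
Smith's pencil on the $4$-torus~\cite{Sm} and by the pencils in~\cite{Ba,Hu}.

The example with $q=8$ is built differently. We cut the genus-$3$ surface into two
four-holed spheres and write certain multitwists on them as words of length four
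or five. We then cancel the multitwists against each other, using lantern relations
on both spheres at once. The idea of embedding relations of lower genus and
cancelling twists is the breeding technique of Baykur and Korkmaz (see~\cite{Ba}),
which is also used in~\cite{Al}. Our word of length five is a rewriting of a
genus-$2$ relation of length seven, of the kind found by Xiao~\cite{Xi} and by
Baykur and Korkmaz~\cite{BK}. Since the result is not presented as a fiber sum, we
prove its minimality directly from the adjunction inequality.

Section~\ref{S2} collects the relations and the facts on Lefschetz fibrations that
we need. In Section~\ref{S3} we construct the positive factorizations, compute
their fundamental groups and prove Theorem~\ref{eleven}. In Section~\ref{S4} we
prove Theorem~\ref{main}, and we give a fibration which has the characteristic
numbers of the case $q=7$ but is not simply connected.

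\section{Preliminaries}\label{S2}

\subsection{Mapping class groups and the lantern relation}
We write $\Sigma_g^n$ for a compact oriented surface of genus $g$ with $n$ boundary
components, and $\Mod_g^n$ for its mapping class group relative to the boundary.
Throughout, $\Sigma$ is the closed surface of genus $3$. The positive Dehn twist
about $a$ is $t_a$. Products are read from right to left, so that
$ft_af^{-1}=t_{f(a)}$. A curve and its homology class are denoted by the same letter.

An essential nonperipheral curve on a four-holed sphere divides the boundary
components into two pairs. We call this partition the \emph{type} of the curve. A
\emph{lantern triple} $(a_1,a_2,a_3)$ consists of three curves, meeting pairwise in
two points, which satisfy the lantern relation
\[
t_{a_1}t_{a_2}t_{a_3}=t_{\delta_1}t_{\delta_2}t_{\delta_3}t_{\delta_4},
\]
where the $\delta_i$ are the boundary curves. The three curves have different
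types. The right-hand side is central, so cyclic permutations of a lantern triple
are lantern triples. So is $(a_1,a_3,t_{a_3}^{-1}(a_2))$. Hence the three types can
be prescribed in any order.

Now take a disk with four holes at the corners of a square. For a set $I$ of holes,
let $e_I$ be the convex curve enclosing them, and put $t_I=t_{e_I}$. Number the
holes cyclically, in the direction for which the lantern relation reads
$t_{12}t_{13}t_{23}=t_1t_2t_3t_{123}$. Then we also have
$t_{12}t_{14}t_{24}=t_1t_2t_4t_{124}$ and $t_{123}t_{124}t_{34}=t_{12}t_3t_4t_{1234}$.
These three relations give the usual factorization
$t_{12}t_{13}t_{23}t_{14}t_{24}t_{34}=(t_1t_2t_3t_4)^2t_{1234}$ of the full twist. We
use it in the cyclically permuted form
\begin{equation}\label{square}
(t_{12}t_{34})\,t_{13}\,(t_{23}t_{14})\,t_{24}=(t_1t_2t_3t_4)^2\,t_{1234}.
\end{equation}

\subsection{Relations on holed tori}
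Let $H$ be a torus with boundary curves $\delta_1,\ldots,\delta_k$. Let
$\beta_1,\ldots,\beta_k$ be disjoint curves, in cyclic order, which cut $H$ into $k$
pairs of pants, each containing one $\delta_i$. Let $x$ be \emph{any} simple closed
curve meeting each $\beta_i$ once.

For $k=3$ put $T=t_{\beta_1}t_{\beta_2}t_{\beta_3}$. The star relation~\cite{Ge} is
$(Tt_x)^3=t_{\delta_1}t_{\delta_2}t_{\delta_3}$. Collecting the powers of $T$ and
renaming $T(x)$ as $x$, we get
\begin{equation}\label{star}
t_x\,t_{T(x)}\,t_{T^2(x)}=t_{\delta_1}t_{\delta_2}t_{\delta_3}\,T^{-3}.
\end{equation}
For $k=4$ put $T_1=t_{\beta_1}t_{\beta_3}$ and $T_2=t_{\beta_2}t_{\beta_4}$. The
relation $(T_1t_xT_2t_x)^2=t_{\delta_1}t_{\delta_2}t_{\delta_3}t_{\delta_4}$ of Korkmaz
and Ozbagci~\cite{KO} becomes, in the same way,
\begin{equation}\label{four}
t_x\,t_{T_2(x)}\,t_{T_1T_2(x)}\,t_{T_1T_2^2(x)}
=t_{\delta_1}t_{\delta_2}t_{\delta_3}t_{\delta_4}\,(T_1T_2)^{-2}.
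\end{equation}

If $G$ is a quotient of $\pi_1(\Sigma)$ and $Y\subset\Sigma$ is connected, we write
$G_Y$ for the image of $\pi_1(Y)$ in $G$. For connected $Y'\subset Y$, the equality
$G_{Y'}=G_Y$ refers to a base point in $Y'$, and it does not depend on that point.

\begin{lemma}\label{starpi}
Let $H\subset\Sigma$ be a three-holed torus as above, and suppose that $x$, $T(x)$
and $T^2(x)$ are trivial in $G$. Then $G_H$ is abelian, and $G_V=G_H$ for each of
the three pairs of pants $V$ cut out by the $\beta_i$.
\end{lemma}

\begin{proof}
Join the $\beta_i$ to a base point along $x$. Then $x,\beta_1,\beta_2,\beta_3$
generate $\pi_1(H)$, and with suitable orientations
$T^j(x)=\beta_1^j\beta_2^j\beta_3^jx$. So
$\beta_1\beta_2\beta_3=\beta_1^2\beta_2^2\beta_3^2=1$ in $G$. This gives
$\beta_1^2\beta_2^2=(\beta_1\beta_2)^2$, and so $\beta_1$ and $\beta_2$ commute. Thus
$G_H$ is abelian and is generated by any two of the $\beta_i$.
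\end{proof}

\subsection{Lefschetz fibrations and monodromy}
We refer to~\cite{GS} for the following facts. A factorization
$W=t_{c_1}\cdots t_{c_\ell}=1$ in $\Mod_3$, with essential curves $c_i$, determines a
relatively minimal Lefschetz fibration $X(W)\to\Sph$ with $\ell$ singular fibers and
vanishing cycles $c_i$. Its Euler characteristic is $\ell-8$. The total space has a
symplectic form, and a tame almost complex structure $J$ for which the fibers are
$J$-holomorphic. We denote the canonical class by $K$ and the fiber class by $F$,
so that $K\cdot F=4$.

Let $G(W)$ be the quotient of $\pi_1(\Sigma)$ by the normal closure of the $c_i$, and
let $U(W)\subset H_1(\Sigma;\Z)$ be the span of the $c_i$. The group $\pi_1(X(W))$ is
obtained from $G(W)$ by adding at most one relation.

For $\phi\in\Mod_3$ put $W^\phi=t_{\phi(c_1)}\cdots t_{\phi(c_\ell)}$. If $W=W'=1$, then
$X(WW'^{\phi})$ is a \emph{twisted fiber sum} of $X(W)$ and $X(W')$.

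\subsection{Signature of a relation}
Endo and Nagami~\cite{EN} assign a signature $I(\rho)\in\Z$ to every relator $\rho$,
that is, to every word in Dehn twists which equals $1$. This function is additive
and invariant under conjugation, and $I(W)=\sigma(X(W))$ for a positive
factorization $W$. It vanishes on the relators $t_at_bt_a^{-1}t_{t_a(b)}^{-1}$. It
equals $1$ on the lantern relator
$t_{a_1}t_{a_2}t_{a_3}(t_{\delta_1}t_{\delta_2}t_{\delta_3}t_{\delta_4})^{-1}$, and $-7$ on
the two-chain relator $(t_at_b)^6t_\delta^{-1}$. Let $\ell(\rho)$ be the exponent sum
of $\rho$, and put
\[
\lambda(\rho)=\tfrac14\big(I(\rho)+\ell(\rho)\big).
\]
Then $\lambda$ is $0$ on the first two kinds of relators and $1$ on the third.

\begin{lemma}\label{lambda}
Let $Y\subset\Sigma$ be a connected subsurface of genus $h\leq2$ with essential
boundary curves, and let $\rho$ be a relator of the mapping class group of $Y$. Cap
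off $Y$ with disks. Let $n$ and $s$ be the exponent sums in $\rho$ of the twists about
curves which become nonseparating and essential separating, respectively. Then
$\lambda(\rho)$ equals $0$, $n/12$ or $(n+2s)/10$, according as $h=0$, $1$ or $2$.
\end{lemma}

\begin{proof}
By Luo's presentation~\cite{Lu}, $\rho$ is a product of conjugates of the three kinds
of relators above, supported in $Y$, and of their inverses. So it suffices to check
the formula on these. It is clear for the first and third kinds. For a lantern
relation in which some boundary curve becomes trivial, the two sides have the same
essential curves after capping. Otherwise $h=2$, the four boundary curves become
nonseparating, and exactly one of the three interior curves becomes separating.
\end{proof}

In particular, \eqref{star} and \eqref{four} have $\lambda=1$. If $W$ is a positive
factorization of length $\ell$ with $\lambda(W)=4$ and $X(W)$ is simply connected, then
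$e=\ell-8$ and $\sigma=16-\ell$. Hence
\begin{equation}\label{betti}
b_2^+(X(W))=3,\qquad b_2^-(X(W))=\ell-13.
\end{equation}

\subsection{Minimality}
A symplectic $4$-manifold is \emph{minimal} if it contains no symplectic sphere of
square $-1$. When $b_2^+>1$, this is equivalent to containing no smooth one~\cite{T2}.
We use two criteria.

\begin{theorem}[\cite{Us}; see also \cite{BK}]\label{usher}
A twisted fiber sum of two nontrivial relatively minimal Lefschetz fibrations of
positive genus is minimal.
\end{theorem}

For the second, let $X$ be symplectic with $b_2^+>1$, and blow it down to a minimal
model. Then $K=K_0+E$, where $K_0$ is the canonical class of the minimal model and
$E=E_1+\cdots+E_k$ is the sum of the exceptional classes. By Taubes~\cite{T1} and the
blow-up formula~\cite{FS}, both $K_0+E$ and $K_0-E$ are Seiberg--Witten basic classes.
The adjunction inequality~\cite{KM,MST} therefore gives
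\begin{equation}\label{adj}
|K_0\cdot L|+|E\cdot L|\leq 2g(L)-2-L^2
\end{equation}
for every smoothly embedded connected oriented surface $L$ with $g(L)\geq1$ and
$L^2\geq0$.

\section{Construction of genus-$3$ Lefschetz fibrations}\label{S3}

\subsection{A factorization of length $11$}
We start with a relation on a six-holed sphere, which we lift from the lantern
relation. Let $B$ be a sphere with boundary curves
$\delta_0,\delta_q,\delta_p,\delta_\infty$. Let $(m,a,a')$ be a lantern triple in which
$m$ encloses $\delta_q,\delta_p$, the curve $a$ encloses $\delta_0,\delta_q$, and $a'$
encloses $\delta_0,\delta_p$. Put $m_k=t_a^k(m)$. Since
$(t_mt_a)^3=t_{m_0}t_{m_1}t_{m_2}t_a^3$, the lantern relation gives
\begin{equation}\label{cube}
t_{m_0}t_{m_1}t_{m_2}\,t_a^3\,t_{a'}^3
=(t_{\delta_0}t_{\delta_q}t_{\delta_p}t_{\delta_\infty})^3 .
\end{equation}

Take the cyclic triple cover of $B$ which is connected over $\delta_0$ and
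$\delta_\infty$ and trivial over $\delta_q$ and $\delta_p$. Cap off the two circles over
$\delta_0$ and $\delta_\infty$. The result is a sphere $Y$ with six boundary curves
$q_j,p_j$ ($j\in\Z_3$), lying over $\delta_q$ and $\delta_p$.

The preimages of $a$ and $a'$ are single curves $y$ and $y'$, each of which separates
the $q_j$ from the $p_j$. The preimage of $m_k$ consists of three curves. The curve
$m$ surrounds an arc from $\delta_q$ to $\delta_p$ which crosses $a$ once. So we can
choose the indices such that, for every $k$, the three lifts of $m_k$ cut off pairs of
pants containing the pairs $\{q_j,p_{j+k}\}$. Let $M_k$ be the product of the twists
about these three lifts. Every factor of \eqref{cube} has a lift fixing the whole
boundary, and we obtain
\begin{equation}\label{planar}
M_0M_1M_2\,t_y\,t_{y'}=\prod_{j\in\Z_3}t_{q_j}^3t_{p_j}^3 .
\end{equation}

Form $\Sigma$ from $Y$ by gluing $p_0$ to $q_0$, $p_1$ to $p_2$, and $q_1$ to $q_2$. Put
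$T=t_{p_0}t_{p_1}t_{q_1}$. The right-hand side of \eqref{planar} becomes $T^6$, and $T$
commutes with every factor on the left. The three pairs of pants of $M_1$, in the order
\[
\{q_0,p_1\},\quad\{p_2,q_1\},\quad\{q_2,p_0\},
\]
are glued in a cycle and form a three-holed torus $H$. The same holds for those of
$M_2$, in the order
\[
\{q_0,p_2\},\quad\{p_1,q_2\},\quad\{q_1,p_0\},
\]
and they form a three-holed torus $H'$. Choose curves $x\subset H$ and $x'\subset H'$,
each meeting $p_0$, $p_1$ and $q_1$ once. Applying \eqref{star} to $M_1T^{-3}$ and to
$M_2T^{-3}$ gives
\begin{equation}\label{W11}
W_{11}=M_0\,\big(t_xt_{T(x)}t_{T^2(x)}\big)\big(t_{x'}t_{T(x')}t_{T^2(x')}\big)\,t_yt_{y'}=1
\end{equation}
in $\Mod_3$. This word has $11$ factors. The curve of $M_0$ around $\{q_0,p_0\}$ bounds
a one-holed torus, and the other ten curves are nonseparating. This proves
Theorem~\ref{eleven}. By Lemma~\ref{lambda}, $\lambda(W_{11})=2$.

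Let $\tau_0$, $\tau_p$, $\tau_q$ be loops which leave $Y$ through $p_0$, $p_1$, $q_1$ and
return through $q_0$, $p_2$, $q_2$, respectively. Together with $\pi_1(Y)$ they generate
$\pi_1(\Sigma)$.

\begin{lemma}\label{pi11}
The group $G(W_{11})$ is solvable. For a suitable choice of $x$, the group
$H_1(\Sigma;\Z)/U(W_{11})$ is free abelian with basis $\tau_0,\tau_p$. Moreover
$p_0\in U(W_{11})$.
\end{lemma}

\begin{proof}
Put $G=G(W_{11})$. We first show that $G_Y$ is abelian. Choose generators
$\zeta,\mu,\nu$ of $\pi_1(B)$ around $\delta_0,\delta_q,\delta_p$ such that $a=\zeta\mu$ and
$m=\mu\nu$. Then $a'$ is $\zeta\nu$ or $\zeta\mu\nu\mu^{-1}$, up to conjugacy. All lifts of
$m$, $a^3$, $a'^3$ and $\delta_0^3$ are trivial in $G$. Hence $G_Y$ is a quotient of the
kernel of
\[
\langle\zeta,\mu\mid\zeta^3,\ (\zeta\mu)^3,\ (\zeta\mu^{-1})^3\rangle\to\Z_3,
\qquad\zeta\mapsto1,\quad\mu\mapsto0 .
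\]
This kernel is generated by the elements $\mu_j=\zeta^j\mu\zeta^{-j}$. They satisfy
$\mu_1\mu_2\mu_0=1$ and $\mu_1^{-1}\mu_2^{-1}\mu_0^{-1}=1$. So
$\mu_1\mu_2=\mu_0^{-1}=\mu_2\mu_1$, and $G_Y$ is abelian.

Orient the $p_j$ and $q_j$ as the boundary of $Y$. In $G_Y$ we have $q_jp_j=1$ and
$p_0p_1p_2=1$. Thus $G_V=G_Y$ for each of the three pairs of pants $V$ of $H$. By
Lemma~\ref{starpi}, also $G_V=G_H$. So the groups $G_V$ of two adjacent pairs of pants
agree when they are compared along a path in $H$, and also when they are compared
along a path in $Y$. It follows that $\tau_0$, $\tau_p$ and $\tau_q$ normalize $G_Y$. Hence
$G_Y$ is normal in $G$.

In $G/G_Y$ the curves $x$ and $x'$ give the relations
\[
\tau_p\tau_q\tau_0=1,\qquad\tau_p^{-1}\tau_q^{-1}\tau_0=1 .
\]
So $G/G_Y$ is a quotient of the Klein bottle group
$\langle\tau_p,\tau_q\mid\tau_p^2\tau_q^2\rangle$, and $G$ is solvable.

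The classes $p_0,p_1,q_1,\tau_0,\tau_p,\tau_q$ form a basis of $H_1(\Sigma;\Z)$. Up to sign,
the curves of $M_0$ represent $0$ and $p_1+q_1$, the curves $y,y'$ represent $p_0$, and
\[
T(x)-x=p_0+p_1+q_1,\qquad T(x')-x'=p_0-p_1-q_1 .
\]
So $U(W_{11})$ is spanned by $p_0$, $p_1+q_1$, $x$ and $x'$. Modulo the first two classes,
\[
x=\tau_0+\tau_p+\tau_q+jp_1,\qquad x'=\tau_0-\tau_p-\tau_q+j'p_1
\]
for some integers $j,j'$. Replacing $x$ by its image under a power of $t_{p_1}$, we may
assume that $j+j'=1$. The two relations then eliminate $p_1=-2\tau_0$ and $\tau_q$, and
nothing else.
\end{proof}

We fix this choice of $x$ from now on.

\subsection{Factorizations of lengths $12$, $13$ and $14$}
These come from the usual breeding construction. Let $C$ and $C'$ be disjoint,
nonisotopic, essential separating curves on $\Sigma$. Then $C'$ bounds a copy of
$\Sigma_2^1$ containing $C$.

The boundary twist in $\Mod_2^1$ has a positive factorization with $4$ nonseparating and
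$3$ separating curves~\cite{BK}. It has another with $6$ nonseparating and $2$ separating
curves~\cite{Ma,OS}. The total spaces of both fibrations are blow-ups of
$\mathbb{T}^2\times\Sph$. So in each case the vanishing cycles span a direct summand of
rank $2$ in $H_1(\Sigma_2^1;\Z)$. After a cyclic permutation and a conjugation, the two
relations read
\[
A_6\,t_C=t_{C'},\qquad A_7\,t_C=t_{C'},
\]
where $A_i$ is a positive word of length $i$. Both have $\lambda=1$ by Lemma~\ref{lambda}.
Let $A_i'$ be the image of $A_i$ under a mapping class exchanging $C$ and $C'$. Then
\[
W_{12}=A_6A_6',\qquad W_{13}=A_7A_6',\qquad W_{14}=A_7A_7'
\]
are positive factorizations of the identity. The last is the word used in~\cite{Al}, and
words like the first appear in~\cite{Hu}. Together with Lemma~\ref{pi11}, we have shown:

\begin{lemma}\label{Wl}
For $\ell=11,\ldots,14$, the word $W_\ell$ has length $\ell$ and $\lambda(W_\ell)=2$, and
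$U(W_\ell)$ contains a direct summand of $H_1(\Sigma;\Z)$ of rank $2$.\qed
\end{lemma}

\subsection{A factorization of length $21$}
Write $\Sigma=S\cup S'$, where $S$ and $S'$ are four-holed spheres with common boundary
curves $\partial_1,\ldots,\partial_4$. Orient the $\partial_i$ as the boundary of $S$, and put
\[
\Delta=t_{\partial_1}t_{\partial_2}t_{\partial_3}t_{\partial_4}.
\]
The types of curves in $S$ and in $S'$ are written $12|34$, $13|24$ and $14|23$. Let
$\Gamma$ be the graph with two vertices $S,S'$ and four edges $\ep_1,\ldots,\ep_4$, where
$\ep_i$ crosses $\partial_i$ from $S$ to $S'$. Collapsing gives a map $\Sigma\to\Gamma$. Paths
in $\Gamma$ are read from left to right.

Let $b\subset S$ and $d\subset S'$ be curves of different types. We associate two words to
this pair. The same definitions apply with $S$ and $S'$ exchanged.

\smallskip\noindent\textbf{The word $Q(b,d)$.}
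Cutting $\Sigma$ along $b$ and $d$ gives a four-holed torus, which the $\partial_i$ divide into
four pairs of pants. Its boundary consists of two copies of $b$ and two copies of $d$. So
\eqref{four} provides a positive word of length $4$ with
\begin{equation}\label{Q}
Q(b,d)=t_b^2\,t_d^2\,\Delta^{-2}.
\end{equation}

\smallskip\noindent\textbf{The word $P(b,d)$.}
Label the $\partial_i$ as $b_1,b_2,c_1,c_2$, so that $d$ has type $b_1b_2|c_1c_2$ and $b$ has type
$b_1c_1|b_2c_2$. Any one of the $\partial_i$ may be chosen as $b_1$. Let $b^-$ and $b^+$ be the two
sides of $b$. The curves $b$ and $d$ cut $S$ and $S'$ into the pairs of pants
\[
\Pi^-=(b^-,b_1,c_1),\quad\Pi^+=(b^+,b_2,c_2),\quad\Pi=(d,c_1,c_2),\quad O=(d,b_1,b_2).
\]
Glue $\Pi^-$, $\Pi$ and $\Pi^+$ along $c_1$ and $c_2$. This gives a disk $\Omega$ with outer boundary
$d$ and four holes. Identify $\Omega$ with the disk of \eqref{square} so that the holes
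$1,2,3,4$ are $b_1,b^-,b_2,b^+$, and so that $e_{12}=c_1$ and $e_{34}=c_2$. Then \eqref{square} reads
\begin{equation}\label{sq2}
t_{c_1}t_{c_2}\,t_{13}\,(t_{23}t_{14})\,t_{24}=t_{b_1}^2t_{b_2}^2t_b^4\,t_d .
\end{equation}
Let $V=(e_{23},b^-,b_2)$ and $V'=(e_{14},b^+,b_1)$ be the pairs of pants in $\Omega$ cut off by
$e_{23}$ and $e_{14}$. Then $H=V\cup V'\cup O$, glued along $b,b_1,b_2$, is a three-holed torus
with boundary curves $e_{23},e_{14},d$. Put $T=t_{b_1}t_{b_2}t_b$, and choose $x\subset H$ meeting
each of $b_1,b_2,b$ once. By \eqref{star},
\[
t_{23}t_{14}=t_xt_{T(x)}t_{T^2(x)}\,T^3t_d^{-1}.
\]
Substitute this into \eqref{sq2}. Since $T$ and $t_d$ commute with $t_{24}$, we obtain
\begin{equation}\label{P}
P(b,d):=t_{13}\,t_xt_{T(x)}t_{T^2(x)}\,t_{24}=t_b\,t_d^2\,\Delta^{-1}.
\end{equation}
This is a positive word of length $5$. The curve $e_{24}$ bounds a one-holed torus, and the
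other four curves are nonseparating. Both \eqref{Q} and \eqref{P} have $\lambda=1$.

\begin{remark}
If $(b,b',b'')$ is a lantern triple in $S$, then $P(b,d)\,t_{b'}t_{b''}=t_d^2$. This is a
relation of length seven on the genus-$2$ surface $\Sigma\setminus d$, and it is the link with
\cite{Xi,BK} mentioned in the introduction.
\end{remark}

We record the position of $x$. Starting in $O$, it crosses $b_2$ and runs in $\Omega$ to $b^-$. It
then crosses $b$, runs in $\Omega$ from $b^+$ to $b_1$, and returns to $O$. Each of the two arcs in
$\Omega$ goes from $\Pi^+$ through $\Pi$ to $\Pi^-$. So the image of $x$ in $\Gamma$ is
\begin{equation}\label{xgraph}
\ep_{b_2}^{-1}\,(\ep_{c_2}\ep_{c_1}^{-1})^2\,\ep_{b_1}.
\end{equation}
When $b\subset S'$, each $\ep_i$ is to be replaced by its inverse. Orient $b$ as a boundary curve
of $\Pi^-$. Then $x$ crosses the oriented curves $b_1$, $-b_2$ and $b$ with the same sign. Since
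$b=b_2+c_2$ in homology,
\begin{equation}\label{vclass}
T(x)-x=\pm(b_1-b_2+b)=\pm(b_1+c_2).
\end{equation}

\begin{lemma}\label{Ppi}
Let $b\subset S$, and let $G$ be a quotient of $\pi_1(\Sigma)$ in which the five curves of $P(b,d)$
are trivial. Then $G_S$ is an abelian normal subgroup of $G_{\Sigma\setminus d}$.
\end{lemma}

\begin{proof}
Join the four holes of $\Omega$ to the center of the square by straight segments, and let
$\omega_1,\ldots,\omega_4$ be the resulting generators of $\pi_1(\Omega)$. The curves $e_{13}$ and
$e_{24}$ give $\omega_1\omega_3=\omega_2\omega_4=1$. So any two adjacent $\omega_i$ generate $G_\Omega$.
This means that $G_V$, $G_{V'}$, $G_{\Pi^-}$ and $G_{\Pi^+}$ are all equal to $G_\Omega$. By
Lemma~\ref{starpi}, $G_V$ and $G_{V'}$ are also equal to the abelian group $G_H$.

Take the base point in $V$, and put $N=G_V=G_\Omega=G_H$. The surface $\Sigma\setminus d$ is the
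union of $\Omega$ and $H$, which intersect in $V\sqcup V'$. So its fundamental group is generated by
$\pi_1(\Omega)$, $\pi_1(H)$ and one loop $\tau$, which goes from $V$ to $V'$ in $H$ and returns in
$\Omega$. Transporting $G_{V'}$ to the base point along either half of $\tau$ gives $N$. Hence $\tau$
normalizes $N$, and $N$ is normal in $G_{\Sigma\setminus d}$.

Consequently $G_{\Pi^-}$ and $G_{\Pi^+}$, transported along any paths in $\Sigma\setminus d$, are both
equal to $N$. Together they generate $G_S$, so $G_S=N$.
\end{proof}

We now assemble the factorization. Choose lantern triples $(u_1,u_2,u_3)$ in $S$ and
$(v_1,v_2,v_3)$ in $S'$, both with types $(13|24,\ 14|23,\ 12|34)$. Put $u_2'=t_{u_3}(u_2)$ and
$v_2'=t_{v_3}(v_2)$. These two curves have type $14|23$. Since $\Delta$ commutes with all these twists,
\begin{align*}
\Delta^2&=t_{u_1}(t_{u_1}t_{u_2}t_{u_3})t_{u_2}t_{u_3}=t_{u_1}^2t_{u_2}t_{u_2'}t_{u_3}^2,\\
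\Delta^3&=t_{v_1}^2t_{v_2}(t_{v_2}t_{v_3}t_{v_1})t_{v_2'}t_{v_3}^2 ,
\end{align*}
where the second line uses the analogue of the first for the $v_i$. After cyclic permutations,
\begin{equation}\label{sides}
t_{u_2}\,t_{u_2'}\,t_{u_3}^2\,t_{u_1}^2=\Delta^2,\qquad
t_{v_3}^2\,t_{v_1}^2\,t_{v_2}^2\,t_{v_3}\,t_{v_1}t_{v_2'}=\Delta^3 .
\end{equation}
Twists in $S$ commute with twists in $S'$, so we may interleave these two words:
\[
(t_{u_2}t_{v_3}^2)\,(t_{u_2'}t_{v_1}^2)\,(t_{u_3}^2t_{v_2}^2)\,(t_{v_3}t_{u_1}^2)\,t_{v_1}t_{v_2'}=\Delta^5 .
\]
In each bracket the two curves have different types. By \eqref{P} and \eqref{Q}, the four brackets
absorb $1+1+2+1=5$ copies of $\Delta$. Therefore
\begin{equation}\label{W21}
W_{21}=P_1\,P_2\,Q\,P_3\,t_{v_1}t_{v_2'}=1
\end{equation}
in $\Mod_3$, where $Q=Q(u_3,v_2)$ and the words $P_i$ are given in the table below. This is a
positive factorization of length $5+5+4+5+2=21$, and $\lambda(W_{21})=4$.

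Let $x_i$ be the curve $x$ of $P_i$, and let $w$ be the first curve of $Q$. The table also fixes
our labelings. Its third column comes from \eqref{vclass}. Its last column comes from
\eqref{xgraph}; it gives the image of $x_i$ in $H_1(\Gamma;\Z)$, up to sign, by listing the
coefficients of $\ep_2,\ep_3,\ep_4$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c}
 &(b_1,b_2,c_1,c_2)&\pm(T(x_i)-x_i)&x_i\\ \hline
P_1=P(u_2,v_3)&(\partial_1,\partial_2,\partial_4,\partial_3)&\partial_1+\partial_3&(-1,2,-2)\\
P_2=P(u_2',v_1)&(\partial_1,\partial_3,\partial_4,\partial_2)&\partial_1+\partial_2&(2,-1,-2)\\
P_3=P(v_3,u_1)&(\partial_1,\partial_3,\partial_2,\partial_4)&\partial_1+\partial_4&(-2,-1,2)
\end{array}
\]
The curve $w$ crosses $\partial_1,\partial_2,\partial_3,\partial_4$ in this order, so its image in
$\Gamma$ is $\ep_1^{-1}\ep_2\ep_3^{-1}\ep_4$.

The kernel of $H_1(\Sigma;\Z)\to H_1(\Gamma;\Z)$ is the rank-$3$ lattice $\Lambda$ spanned by the
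$\partial_i$. The third column spans a sublattice $\Lambda_0\subset\Lambda$ of index $2$, and
$\partial_1\notin\Lambda_0$. The last column has determinant $\pm12$. Hence
\begin{equation}\label{span}
\text{the curves of $P_1$, $P_2$ and $P_3$ span $H_1(\Sigma;\mathbb{Q})$.}
\end{equation}

\begin{lemma}\label{pi21}
For a suitable choice of $x_2$, the manifold $X(W_{21})$ is simply connected.
\end{lemma}

\begin{proof}
Put $G=G(W_{21})$. Apply Lemma~\ref{Ppi} to $P_1$ and $P_2$. It shows that $G_S$ is abelian and is
normalized by $G_{\Sigma\setminus v_3}$ and $G_{\Sigma\setminus v_1}$.

The curves $v_3$ and $v_1$ meet in two points. So there are disjoint arcs in $S'$ joining
$\partial_2$ to $\partial_1$, $\partial_1$ to $\partial_3$, and $\partial_3$ to $\partial_4$, such that the
first and third miss $v_3$ and the second misses $v_1$. These arcs cut $S'$ into a disk. Thus
$\pi_1(\Sigma)$ is generated by $\pi_1(S)$ and three loops, each of which misses $v_3$ or $v_1$. It
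follows that $G_S$ is normal in $G$.

In $G/G_S$ all the $\partial_i$ are trivial, so $G/G_S$ is a quotient of $\pi_1(\Gamma)$. Collapse
$\ep_1$, and write $s=\ep_2$ and $r=\ep_4$. The curve $w$ gives $\ep_3=rs$. By \eqref{xgraph}, the
curves $x_1$ and $x_3$ give
\[
\ep_1\ep_2^{-1}=(\ep_4\ep_3^{-1})^2,\qquad\ep_1^{-1}\ep_3=(\ep_2^{-1}\ep_4)^2,
\]
that is,
\[
s=rs^2r^{-1},\qquad rs=(s^{-1}r)^2 .
\]
The first relation defines the solvable Baumslag--Solitar group $BS(1,2)$. After abelianizing, the
first relation kills $s$, and the second then kills $r$. A perfect solvable group is trivial.
Hence $G=G_S$ is abelian, and $G=H_1(\Sigma;\Z)/U(W_{21})$.

The same computation shows that $x_1$, $x_3$ and $w$ map to a basis of $H_1(\Gamma;\Z)$. So $x_2$ is
the sum of an integral combination of these three classes and a class $\eta\in\Lambda$. We are free
to replace $x_2$ by $t_{\partial_1}(x_2)$, which changes $\eta$ by $\pm\partial_1$. We may therefore
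assume that $\eta\notin\Lambda_0$. Then $U(W_{21})$ contains $\Lambda_0$ and $\eta$, and hence all of
$\Lambda$. It also maps onto $H_1(\Gamma;\Z)$. So $G=1$.
\end{proof}

\section{Exotic fibered $4$-manifolds with $b_2^+=3$}\label{S4}

\subsection{The cases $q=9,\ldots,12$}
We need a standard fact on symplectic lattices.

\begin{lemma}\label{lattice}
The group $\mathrm{Sp}(6,\Z)$ acts transitively on the pairs $(\xi,\eta)$ which form a basis of a
rank-$2$ direct summand of $\Z^6$ and have a given intersection number $\xi\cdot\eta=k$.
\end{lemma}

\begin{proof}
Choose $\zeta$ with $\xi\cdot\zeta=1$ and $\eta\cdot\zeta=0$. Then $\eta=k\zeta+nv$, where $v$ is a
primitive vector in the unimodular lattice $\langle\xi,\zeta\rangle^\perp$. Since $\eta$ is primitive,
$\gcd(k,n)=1$. Choose $u\in\langle\xi,\zeta\rangle^\perp$ such that $u,v$ form a basis of an isotropic
summand. Then $\eta=k(\zeta-u)+(nv+ku)$, and $nv+ku$ is primitive and orthogonal to $\xi$ and
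$\zeta-u$. So there is a symplectic basis $\{\alpha_i,\beta_i\}$ with $\xi=\alpha_1$ and
$\eta=k\beta_1+\alpha_2$.
\end{proof}

\begin{proposition}\label{sums}
For each $\ell=11,\ldots,14$ there is $\phi\in\Mod_3$ such that $X(W_{11}W_\ell^\phi)$ is simply
connected and minimal, with $(b_2^+,b_2^-)=(3,\ell-2)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{Wl}, there are $\xi,\eta\in U(W_\ell)$ forming a basis of a direct summand. In the
notation of Lemma~\ref{pi11}, we have $\tau_0\cdot p_0=\pm1$. So there is an integer $n$ with
$\tau_0\cdot(\tau_p+np_0)=\xi\cdot\eta$. The classes $\tau_0$ and $\tau_p+np_0$ span a complement of
$U(W_{11})$. Since $\Mod_3$ maps onto $\mathrm{Sp}(6,\Z)$, Lemma~\ref{lattice} gives $\phi$ with
$\phi(\xi)=\tau_0$ and $\phi(\eta)=\tau_p+np_0$.

The group $G(W_{11}W_\ell^\phi)$ then has trivial abelianization. It is also a quotient of the
solvable group $G(W_{11})$, so it is trivial. Minimality follows from Theorem~\ref{usher}. The word
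has length $11+\ell$ and $\lambda=4$, so the Betti numbers follow from \eqref{betti}.
\end{proof}

\subsection{The case $q=8$}
Let $X=X(W_{21})$, with $x_2$ as in Lemma~\ref{pi21}. By \eqref{betti}, $X$ has
$(b_2^+,b_2^-)=(3,8)$ and $K^2=11$. To prove that $X$ is minimal, we find embedded surfaces which
force a hypothetical exceptional class into a Lorentzian subquotient of $H_2(X;\mathbb{R})$. There
we can argue as with the Hodge index theorem.

Let $\gamma_1,\ldots,\gamma_{21}$ be the vanishing cycles, in the order of \eqref{W21}. Let $D_i$ be
their thimbles over radial arcs, with boundaries in the central fiber $\Sigma$. Normalize the sign of
the intersection form of $\Sigma$ by $t_c(a)=a+(a\cdot c)c$. If $\sum n_i\gamma_i=0$ in homology, then
$\sum n_iD_i$ can be closed up by a $2$-chain in $\Sigma$. The resulting class $Z$ satisfies
\begin{equation}\label{selfint}
Z\cdot F=0,\qquad Z^2=-\sum_in_i^2-\sum_{i<j}n_in_j\,\gamma_i\cdot\gamma_j .
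\end{equation}
This standard formula is obtained by moving the center of the disk. Each thimble meets its push-off
with intersection number $-1$, and for each pair $i<j$ there is one crossing of arcs. The sign of the
second sum is the same for all fibrations. It is determined by the word $t_at_{t_b(a)}t_b$, where $a$
and $b$ meet once. This word is Hurwitz equivalent to $t_{t_b(a)}t_b^2$, so its only relation gives a
sphere of square $-2$, in agreement with \eqref{selfint}.

\begin{lemma}\label{surfaces}
The manifold $X$ contains an embedded torus $\mathcal T$ and embedded genus-$2$ surfaces $L$ and $L'$
with the following properties.
\begin{enumerate}
\item[(i)] $F$ and $\mathcal T$ span a $2$-dimensional isotropic subspace of $H_2(X;\mathbb{R})$, and
$L$ and $L'$ are orthogonal to it.
\item[(ii)] $L^2=L'^2=1$ and $(L+L')^2=6$.
\item[(iii)] $K\cdot L=1$ and $K\cdot L'=-1$.
\end{enumerate}
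\end{lemma}

\begin{proof}
Suppose that $t_xt_{T(x)}$ are consecutive factors of the monodromy. Here
$T=t_{\beta_1}\cdots t_{\beta_k}$, where the $\beta_i$ are disjoint curves, each meeting $x$ once and
oriented so that $x\cdot\beta_i=1$. Draw $T(x)$ so that it crosses $x$ once near each $\beta_i$. The
oriented smoothing of these crossings turns $T(x)\cup(-x)$ into $\beta_1\cup\cdots\cup\beta_k$. Join the
two thimbles by one band at each crossing. This gives an embedded connected oriented surface of Euler
characteristic $2-k$, with boundary $\beta_1\cup\cdots\cup\beta_k\subset\Sigma$. Its interior lies over an
open sector of the base containing only these two critical values. Since $x\cdot T(x)=k$, the two
thimbles contribute $k-2$ to \eqref{selfint}.

Let $w_1=w,w_2,w_3$ be the first three curves of $Q$. We apply this construction to the pair
$(x_1,T(x_1))$ in $P_1$, and to the pairs $(w_2,w_3)$ and $(w_1,w_2)$ in $Q$. With suitable orientations
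of $x_1$ and $w$, we get a pair of pants $R$ and two annuli $A$ and $A'$ with
\[
\partial R=\partial_1-\partial_2+u_2,\qquad\partial A=\partial_1+\partial_3,\qquad
\partial A'=-\partial_2-\partial_4 .
\]
The pairs of pants $\Pi^\pm\subset\Sigma$ of $P_1$ have boundaries
\[
\partial\Pi^+=-u_2+\partial_2+\partial_3,\qquad\partial\Pi^-=u_2+\partial_1+\partial_4 .
\]
After rounding corners, we obtain closed connected oriented surfaces
\[
L=R\cup\Pi^+\cup(-A),\qquad L'=R\cup(-\Pi^-)\cup(-A').
\]
Each is embedded, since the interiors of its three pieces lie over disjoint subsets of the base. Each
has Euler characteristic $-2$, and so has genus $2$.

We now use \eqref{selfint}. There are no cross terms between $P_1$ and $Q$, because $\partial R$ has
intersection number zero with every $\partial_i$. So $L^2=L'^2=(3-2)+(2-2)=1$. In $L+L'$, the thimbles of
$P_1$ occur with doubled coefficients and contribute $4$. The thimbles of $w_1$ and $w_3$ occur with
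coefficients $1$ and $-1$, and that of $w_2$ cancels. As $w_1\cdot w_3=4$, they contribute $-2+4=2$. This
proves (ii).

A thimble is totally real, so its oriented tangent planes trivialize $\det_{\mathbb C}TX$. Along the
boundary, this trivialization is the one given by the tangent vector of the vanishing cycle and a fixed
trivialization of the base disk. Smoothing a crossing does not change the total rotation number. Hence
$c_1(X)$ vanishes on $R$, $A$ and $A'$, relative to the tangent vectors of their boundary curves. On
$\Pi^\pm$ the corresponding relative Chern number is $\chi(\Pi^\pm)=-1$. Since $K=-c_1(X)$, this proves
(iii).

Finally, take a circle in the base which encloses exactly the four critical values of $Q$. By \eqref{Q},
the monodromy along it fixes a neighborhood of a parallel copy of $\partial_1$. This curve sweeps out an
embedded torus $\mathcal T$ with $\mathcal T^2=\mathcal T\cdot F=0$. For a class $Z$ as in \eqref{selfint},
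\[
\mathcal T\cdot Z=\pm\,\partial_1\cdot\sum_{\gamma_i\text{ in }Q}n_i\gamma_i .
\]
This vanishes for $Z=L$ and $Z=L'$. On the other hand, by \eqref{span}, a nonzero multiple of $w$ is a
combination of curves of $P_1,P_2,P_3$. Since $\partial_1\cdot w=\pm1$, the corresponding class $Z$ has
$\mathcal T\cdot Z\neq0$ and $F\cdot Z=0$. As $F\neq0$, the classes $F$ and $\mathcal T$ are independent. This
proves (i).
\end{proof}

\begin{proposition}\label{minimal}
The manifold $X$ is minimal.
\end{proposition}

\begin{proof}
Suppose not. Write $K=K_0+E$ with $E=E_1+\cdots+E_k$ and $k\geq1$, as in \eqref{adj}. Then $K_0^2=11+k$,
$E^2=-k$ and $K_0\cdot E=0$.

Each exceptional class $E_i$ is represented by a union of $J$-holomorphic spheres~\cite{MS}. None of these
spheres lies in a fiber, because every component of every fiber has positive geometric genus. By
positivity of intersections, $E_i\cdot F\geq1$. Put $m=E\cdot F$. Applying \eqref{adj} to $F$, we get
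$1\leq k\leq m\leq4$ and $K_0\cdot F=4-m$. Consider the class
\[
\xi=mK_0-(4-m)E .
\]
It is orthogonal to $F$. It is also orthogonal to $\mathcal T$, since \eqref{adj} gives
$K_0\cdot\mathcal T=E\cdot\mathcal T=0$.

Let $\mathcal I$ be the isotropic plane spanned by $F$ and $\mathcal T$. Since $b_2^+(X)=3$, the form on
$\mathcal I^\perp/\mathcal I$ has exactly one positive eigenvalue. Therefore
\begin{equation}\label{hodge}
\xi^2\,Z^2\leq(\xi\cdot Z)^2\qquad\text{for all $Z\in\mathcal I^\perp$ with $Z^2>0$.}
\end{equation}
Moreover, \eqref{adj} and Lemma~\ref{surfaces} give
\begin{equation}\label{adjL}
|K_0\cdot L|+|E\cdot L|\leq1,\qquad|K_0\cdot L'|+|E\cdot L'|\leq1 .
\end{equation}

If $m\geq2$, then $\xi^2=m^2(11+k)-(4-m)^2k\geq11m^2$, while $|\xi\cdot L|\leq m$ by \eqref{adjL}. This
contradicts \eqref{hodge} for $Z=L$.

If $m=1$, then $k=1$, so $\xi=K_0-3E$ and $\xi^2=3$. By \eqref{adjL} and Lemma~\ref{surfaces}(iii),
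\[
\xi\cdot L\in\{1,-3\},\qquad\xi\cdot L'\in\{-1,3\}.
\]
The values $\pm1$ are excluded by \eqref{hodge} for $Z=L$ and $Z=L'$. Hence $\xi\cdot(L+L')=0$. Since
$(L+L')^2=6$, this contradicts \eqref{hodge} for $Z=L+L'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The cases $q=13,\ldots,19$ are \cite[Theorem~1.1]{Al}. For $q=9,\ldots,12$ use Proposition~\ref{sums} with
$\ell=q+2$. For $q=8$ use Lemma~\ref{pi21} and Proposition~\ref{minimal}. In each of these five cases we
have a genus-$3$ Lefschetz fibration on a simply connected minimal symplectic manifold with
$(b_2^+,b_2^-)=(3,q)$. The signature $3-q$ is not divisible by $16$, so the intersection form is odd by
Rokhlin's theorem. By Freedman's theorem~\cite{Fr}, the manifold is homeomorphic to $3\CP\#q\CPb$. The two
are not diffeomorphic, since $3\CP\#q\CPb$ contains a smooth sphere of square $-1$.
\end{proof}

\begin{remark}\label{seven}
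The same method reaches the characteristic numbers of the case $q=7$. Interleave the first relation of
\eqref{sides} with its analogue $t_{v_3}^2t_{v_1}^2t_{v_2}t_{v_2'}=\Delta^2$. This gives
\[
W_{20}=P(u_2,v_3)\,P(u_2',v_1)\,P(v_2,u_3)\,P(v_2',u_1)=1,
\]
a positive factorization of length $20$ with $\lambda=4$. So $X(W_{20})$ has $e=12$ and $\sigma=-4$, like
$3\CP\#7\CPb$. However, it is not simply connected. In all four words the curve $b$ has type $14|23$. By
\eqref{xgraph}, every vanishing cycle then maps to a multiple of $\ep_1-\ep_2-\ep_3+\ep_4$ in
$H_1(\Gamma;\Z_3)$. Thus $G(W_{20})$ maps onto $\Z_3^2$, and one more relation cannot kill this group. We do
not know whether Theorem~\ref{main} holds for any $q\leq7$.
\end{remark}

\end{document}
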